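\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{ques}{Question}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\bR}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}
\title[Sharp Sobolev inequalities on convex boundaries]{A Liouville theorem and sharp Sobolev inequalities on convex boundaries under nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xia [{\em Proc. Amer. Math. Soc.}, {\bf 125} (1997)] proved that if a compact $n$-manifold has nonnegative Ricci curvature and its boundary $\Sigma$ has principal curvatures at least $1$, then $\lambda_1(\Sigma)\geq n-1$. We prove a nonlinear version with the same sharp constant: nonnegative solutions of
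\[
-\Delta u=\lambda\,\frac{u^p-u}{p-1}\quad\text{on }\Sigma
\]
are constant for $0<\lambda\leq n-1$ and $0<p\leq\min\{2,\frac{4(n-1)}{5n-14}\}$. It follows that $\Sigma$ satisfies the corresponding Sobolev inequalities with the constants of the unit sphere. For $3\leq n\leq 10$ these include the sharp logarithmic Sobolev inequality.
\end{abstract}

\maketitle

\section{Introduction}
The spectral gap of the unit sphere $S^m$, $m\geq2$, is the endpoint $q=1$ of the family of sharp inequalities
\begin{align}\label{sphere}
\frac{\|\varphi\|_q^2-\|\varphi\|_2^2}{q-2}\leq\frac1m\|\nabla\varphi\|_2^2,\qquad 1\leq q<\frac{2m}{m-2},
\end{align}
see Beckner \cite{Bec93} and Bidaut-V\'eron and V\'eron \cite{BV91}. Norms are always taken with respect to the normalized volume measure, and $q=2$ stands for the logarithmic Sobolev inequality. With $p=q-1$, the associated Euler-Lagrange equations are
\begin{align}\label{equation}
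-\Delta u=\lambda f_p(u),\qquad\text{where}\quad f_p(u):=\frac{u^p-u}{p-1},\quad f_1(u):=u\log u.
\end{align}
On any closed $m$-manifold with $\Ric\geq m-1$, positive solutions of \eqref{equation} with $0<\lambda\leq m$ and $0<p<\frac{m+2}{m-2}$ are constant, and \eqref{sphere} holds. We refer to \cite{BV91,DEL14}.

Now let $(M^n,g)$ be a compact connected manifold with boundary $\Sigma$, and put $m=n-1$. Let $\Pi$ be the second fundamental form of $\Sigma$ with respect to the outer unit normal $\nu$, and let $H$ be its trace. We assume
\begin{align}\label{hyp}
\Ric\geq0\ \text{ in }M,\qquad \Pi\geq1,\quad H\geq h\ \text{ on }\Sigma,
\end{align}
where $h\geq m$ is a constant. The choice $h=m$ is always admissible. Xia \cite{Xia97} proved that $\lambda_1(\Sigma)\geq m$, and Kolesnikov and Milman \cite{KM18} obtained $\lambda_1(\Sigma)\geq h$. So the endpoint $q=1$ of \eqref{sphere} holds on $\Sigma$.

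Wang \cite{Wan21} proposed to look for a sharp nonlinear uniqueness theorem under \eqref{hyp}, and he conjectured one for the Dirichlet-to-Neumann operator. Guo, Hang and Wang \cite{GHW21} verified it for $n\leq8$ and exponents up to $\frac{4n}{5n-9}$ when the sectional curvature is nonnegative. Under the Ricci assumption alone the conjecture is false \cite{JS26}, and so is its linear counterpart, Escobar's conjecture \cite{GH26,SWW26}. For the Laplacian of $\Sigma$ the linear statement is true, by Xia's theorem. This leaves the following question.

\begin{ques}
Under \eqref{hyp}, does the Liouville theorem for \eqref{equation} hold on $\Sigma$ up to the threshold $\lambda=m$ of the sphere? Does \eqref{sphere} hold on $\Sigma$ for exponents $q>1$, and in particular for $q=2$?
\end{ques}

If the sectional curvature of $M$ is nonnegative, then the Gauss equation gives $\Ric_\Sigma\geq m-1$, and the answer is yes. Under \eqref{hyp}, the Gauss equation contains the curvatures of the planes through $\nu$, on which nothing is assumed. The known arguments on closed manifolds then do not apply, and we know of no earlier result with the sharp constant for any $q>1$. We give an affirmative answer for all exponents $p$ up to
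\begin{align}\label{def s}
s:=\min\Big\{2,\frac{4m}{5m-9}\Big\}.
\end{align}

\begin{thm}\label{main thm}
Let $n\geq3$ and suppose that $(M^n,g)$ satisfies \eqref{hyp}. Let $u\in C^2(\Sigma)$ be a nonnegative solution of \eqref{equation} on $\Sigma$. If $0<p\leq s$ and $0<\lambda\leq h$, then $u\equiv0$ or $u\equiv1$.
\end{thm}

Note that $s=2$ for $n=3,4$, that $s\geq1$ exactly when $n\leq10$, and that $s>\frac45$ in every dimension.

\begin{cor}\label{main cor}
Let $n\geq3$ and suppose that $(M^n,g)$ satisfies \eqref{hyp}. If $1<q\leq s+1$ and $q\neq2$, then
\begin{align}\label{Sobolev}
\frac{\|\varphi\|_q^2-\|\varphi\|_2^2}{q-2}\leq\frac1h\|\nabla\varphi\|_2^2,\qquad\forall\varphi\in H^1(\Sigma),
\end{align}
with equality only for constants. If $n\leq10$, then
\begin{align}\label{LSI}
\frac1{|\Sigma|}\int_\Sigma\varphi^2\log\frac{\varphi^2}{\|\varphi\|_2^2}\leq\frac2h\|\nabla\varphi\|_2^2,\qquad\forall\varphi\in H^1(\Sigma)\setminus\{0\}.
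\end{align}
\end{cor}

The unit ball, with $h=m$, shows that these constants and the bound on $\lambda$ are optimal. The range of exponents falls short of the one on the sphere, and we do not answer the Question for $p>s$. In particular, \eqref{LSI} remains open for $n\geq11$.

The proof starts from an integral identity in the tradition of Obata \cite{Oba71}, Gidas and Spruck \cite{GS81} and \cite{BV91}, combined with Reilly's boundary computation \cite{Rei77}. Its closest relative is the weighted Reilly formula for powers of harmonic functions in \cite{GHW21}. In our setting the identity leaves a boundary term which is cubic in the normal derivative and unbounded from below. We truncate this term by using the given function as a boundary obstacle for the extension, instead of as its Dirichlet datum.

In Sect.~\ref{sec:2} we derive the integral identity and fix its two parameters. In Sect.~\ref{sec:3} we solve the auxiliary problem and obtain an inequality which involves only the geometry of $\Sigma$. In Sect.~\ref{sec:4} we choose an affine change of the unknown and prove the pointwise estimates that go with it. Theorem \ref{main thm} and Corollary \ref{main cor} are proved in Sect.~\ref{sec:5}.

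\section{An Obata type identity}\label{sec:2}
\subsection{Preliminary}
We write $D$ and $\bar\Delta$ for the connection and the Laplacian of $M$, and $\nabla$ and $\Delta$ for those of $\Sigma$. Since $\Ric\geq0$ and $H>0$, the boundary is connected \cite{Ich81}. Throughout the paper $s\in(\frac45,2]$ is given by \eqref{def s}, and
\begin{align}\label{constants}
\delta:=\frac sh,\qquad\kappa:=\frac2{3s-2},\qquad\sigma:=1-\frac s2\geq0.
\end{align}
We have $\delta\kappa=\frac1h$ if $m\leq3$, and $\delta\kappa=\frac{4m}{h(m+9)}$ if $m\geq3$. Therefore
\begin{align}\label{relations}
\delta\kappa\leq\frac12,\qquad\text{and also}\qquad 1+2\kappa(1-s)=\kappa\sigma.
\end{align}
For a positive function $U\in C^\infty(M)$ we set $\eta:=|DU|^2/U$ and consider the vector field
\begin{align}\label{def Z}
Z:=U^{-s}\big(D_{DU}DU-\bar\Delta U\,DU-b\,\eta\,DU\big).
\end{align}
We shall ask that $\bar\Delta U=d\,\eta$. The constants $b$ and $d$ are fixed below.

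\subsection{Choice of the parameter $b$}
Let $w:=U_\nu$. On $\Sigma$ we have
\[
D^2U(\nu,\nu)-\bar\Delta U=-\Delta U-Hw,\qquad D^2U(\nabla U,\nu)=\la\nabla w,\nabla U\ra-\Pi(\nabla U,\nabla U).
\]
Hence
\[
U^s\la Z,\nu\ra=-w\Delta U-Hw^2+\la\nabla w,\nabla U\ra-\Pi(\nabla U,\nabla U)-b\,\frac{w(|\nabla U|^2+w^2)}U.
\]
We integrate the first term by parts, and use $U^{-s}\nabla w=\nabla(U^{-s}w)+sU^{-s-1}w\nabla U$ in the third. This gives
\begin{align}\label{flux}
\begin{aligned}
\int_M\divg Z={}&2\int_\Sigma\la\nabla(U^{-s}w),\nabla U\ra+(s-b)\int_\Sigma U^{-s-1}w|\nabla U|^2\\
&-\int_\Sigma U^{-s}\Big(Hw^2+\Pi(\nabla U,\nabla U)+b\,\frac{w^3}U\Big).
\end{aligned}
\end{align}
The second integral has no sign, so we take $b=s$.

\subsection{Choice of the parameter $d$}
Put $L:=DU\otimes DU/U$. Its trace and its norm both equal $\eta$. With $b=s$, the Bochner formula gives
\begin{align}
U^s\divg Z={}&|D^2U|^2-(\bar\Delta U)^2+\Ric(DU,DU)-s\big(2\la D^2U,L\ra-\eta^2+\eta\bar\Delta U\big)\nonumber\\
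&-s\big(\la D^2U,L\ra-\eta\bar\Delta U-s\eta^2\big)\nonumber\\
={}&\Big|D^2U-\frac{3s}2L\Big|^2-(\bar\Delta U)^2+\Ric(DU,DU)+\Big(s-\frac54s^2\Big)\eta^2.\label{div1}
\end{align}
Let $E$ be the trace-free part of $D^2U-\frac{3s}2L$. If $\bar\Delta U=d\,\eta$, then \eqref{div1} reads
\[
U^s\divg Z=|E|^2+\Ric(DU,DU)+\bigg(\frac1n\Big(d-\frac{3s}2\Big)^2-d^2+s-\frac54s^2\bigg)\eta^2.
\]
The last coefficient is largest at $d=-\frac{3s}{2m}$. For this value the equation $\bar\Delta U=d\,\eta$ says that $U^\beta$ is harmonic, where
\[
\beta:=1+\frac{3s}{2m},
\]
and \eqref{def s} yields
\begin{align}\label{div2}
U^s\divg Z=|E|^2+\Ric(DU,DU)+\frac s{4m}\big(4m-(5m-9)s\big)\eta^2\geq0.
\end{align}
From \eqref{flux}, \eqref{div2} and \eqref{hyp} we obtain the following inequality.

\begin{prop}\label{Reilly}
Let $U\in C^\infty(M)$ be positive with $U^\beta$ harmonic, and let $x:=U_\nu/U$ on $\Sigma$. Then
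\begin{align}\label{Reilly ineq}
\int_\Sigma U^{-s}|\nabla U|^2-2\int_\Sigma\la\nabla(U^{1-s}x),\nabla U\ra+h\int_\Sigma U^{2-s}x^2(1+\delta x)\leq0.
\end{align}
\end{prop}

\section{Auxiliary problem and an intrinsic inequality}\label{sec:3}
The cubic $x^2(1+\delta x)$ is not bounded from below, so $x$ cannot be eliminated from \eqref{Reilly ineq} directly. We will replace the cubic by a truncation $c$, with Legendre transform $\Psi$:
\begin{align}\label{def Psi}
c(x):=x^2\max\Big\{1+\delta x,\frac12\Big\},\qquad\Psi(\gamma):=\max_{x\in\bR}\big(2\gamma x-c(x)\big).
\end{align}
Since $c(x)\geq x^2/2$, the maximum is attained and $\Psi(0)=0$. The function $\Psi$ is finite and convex, hence locally Lipschitz.

\subsection{A penalized obstacle problem}
The next lemma is an instance of the classical penalization of a boundary obstacle problem.

\begin{lem}\label{obstacle}
Let $v\in C^\infty(\Sigma)$ be positive and let $0<\tau<\frac12$. There exist a smooth nondecreasing function $\theta:\bR\to[0,\infty)$ which vanishes on $(-\infty,0]$, and a positive $U\in C^\infty(M)$ with $U^\beta$ harmonic, such that
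\begin{align}\label{BC}
U^{1-s}(x+\kappa)=\theta(v-U)\quad\text{and}\quad U\geq(1-\tau)v\qquad\text{on }\Sigma,
\end{align}
where $x=U_\nu/U$.
\end{lem}

\begin{proof}
Let $\theta(t)=ke^{-1/t}$ for $t>0$, with a constant $k>0$. For $\Phi=U^\beta$, the problem is $\bar\Delta\Phi=0$ in $M$ and
\[
\Phi_\nu=F(\cdot,\Phi):=\beta\Phi\Big(-\kappa+\Phi^{(s-1)/\beta}\,\theta\big(v-\Phi^{1/\beta}\big)\Big)\quad\text{on }\Sigma.
\]
The constant $\Phi_+=\max_\Sigma v^\beta$ is a supersolution. Let $\Phi_-$ be the harmonic function with boundary values $((1-\tau)v)^\beta$, so that $0<\Phi_-\leq\Phi_+$. It does not depend on $k$, while $\theta(\tau v)\to\infty$ uniformly as $k\to\infty$. We may thus fix $k$ so large that $\Phi_-$ is a subsolution.

Choose $K>0$ such that $F(\cdot,\Phi)+K\Phi$ is increasing in $\Phi$ on $[\min\Phi_-,\Phi_+]$. Starting from $\Phi_0=\Phi_-$, define harmonic functions by $(\partial_\nu+K)\Phi_{j+1}=F(\cdot,\Phi_j)+K\Phi_j$. By the maximum principle they increase and stay below $\Phi_+$. They are bounded in $H^1(M)$, so their limit is a weak solution between $\Phi_-$ and $\Phi_+$. It is smooth by elliptic regularity.
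\end{proof}

\subsection{The intrinsic inequality}
\begin{prop}\label{intrinsic}
Let $v\in C^2(\Sigma)$ be positive, and put $\gamma:=-\frac{\Delta v}{hv}$. Then
\begin{align}\label{intrinsic ineq}
\int_\Sigma v^{-s}|\nabla v|^2\leq h\int_\Sigma v^{2-s}\,\Psi(\gamma).
\end{align}
\end{prop}

\begin{proof}
Both sides are continuous in the $C^2$ topology, so we may assume that $v$ is smooth. Take $U$ from Lemma \ref{obstacle}, and on $\Sigma$ set
\[
\xi:=U^{1-s}(x+\kappa),\qquad r:=\frac Uv,\qquad T:=r^\sigma.
\]
Substituting $U^{1-s}x=\xi-\kappa U^{1-s}$ into \eqref{Reilly ineq} and using \eqref{relations}, we get
\begin{align}\label{step0}
\kappa\sigma\int_\Sigma U^{-s}|\nabla U|^2-2\int_\Sigma\la\nabla\xi,\nabla U\ra+h\int_\Sigma v^{2-s}T^2x^2(1+\delta x)\leq0.
\end{align}
We remove $\nabla U$ from the first two terms. By \eqref{BC}, we have $\la\nabla\xi,\nabla(v-U)\ra\geq0$. Hence
\begin{align}\label{step1}
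-2\int_\Sigma\la\nabla\xi,\nabla U\ra\geq2\int_\Sigma\xi\,\Delta v=-2h\int_\Sigma v^{2-s}\gamma\,r^{1-s}(x+\kappa).
\end{align}
If $\sigma>0$, then
\[
\int_\Sigma|\nabla U^\sigma|^2\geq\int_\Sigma|\nabla v^\sigma|^2-2\int_\Sigma(U^\sigma-v^\sigma)\Delta v^\sigma,\qquad
-\Delta v^\sigma=\sigma v^\sigma\Big(h\gamma+\frac s2|\nabla\log v|^2\Big).
\]
Multiplying by $\kappa/\sigma$, we find
\begin{align}\label{step2}
\kappa\sigma\int_\Sigma U^{-s}|\nabla U|^2\geq\kappa\sigma\int_\Sigma v^{-s}|\nabla v|^2+\kappa\int_\Sigma v^{2-s}(T-1)\big(2h\gamma+s|\nabla\log v|^2\big).
\end{align}
If $\sigma=0$, both sides of \eqref{step2} vanish. Using \eqref{relations} once more,
\begin{align}\label{step3}
(\kappa\sigma-1)\int_\Sigma v^{-s}|\nabla v|^2=2\kappa\int_\Sigma\la\nabla v^{1-s},\nabla v\ra=2\kappa h\int_\Sigma v^{2-s}\gamma.
\end{align}
Inserting \eqref{step1}, \eqref{step2} and \eqref{step3} into \eqref{step0}, we arrive at
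\begin{align}\label{step4}
\int_\Sigma v^{-s}|\nabla v|^2+h\int_\Sigma v^{2-s}I\leq0,
\end{align}
where
\[
I:=T^2x^2(1+\delta x)+2\kappa\gamma T-2\gamma r^{1-s}(x+\kappa)+\delta\kappa(T-1)|\nabla\log v|^2.
\]
We estimate $I$ pointwise.

Where $r>1$, we have $x=-\kappa$ by \eqref{BC}, and $T\geq1$. Let $y:=-\kappa T\leq-\kappa$. Since $\delta\kappa\leq\frac12$, we have $c(y)\leq y^2(1-\delta\kappa)$. Thus
\[
I\geq y^2(1-\delta\kappa)-2\gamma y\geq c(y)-2\gamma y\geq-\Psi(\gamma).
\]

At the other points $1-\tau\leq r\leq1$ and $x\geq-\kappa$, so $x^2(1+\delta x)=c(x)$. Since $r^{1-s}=T^2/r$,
\[
I\geq T^2\Big(c(x)-2\frac\gamma r\,x\Big)-C\tau\geq-T^2\Psi\Big(\frac\gamma r\Big)-C\tau\geq-\Psi(\gamma)-C'\tau,
\]
with constants $C$ and $C'$ independent of $\tau$.

Therefore $I\geq-\Psi(\gamma)-C'\tau$ on all of $\Sigma$. Letting $\tau\to0$ in \eqref{step4} proves \eqref{intrinsic ineq}.
\end{proof}

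\section{An affine substitution and pointwise estimates}\label{sec:4}
\subsection{Choice of the substitution}
For $v>0$ let
\[
R=R(v):=\frac{v^{s-1}-1}{s-1},\qquad z:=\delta R,
\]
with $R=\log v$ if $s=1$. The derivative of $v^{1-s}R$ is $v^{-s}$. After an integration by parts, \eqref{intrinsic ineq} thus becomes
\begin{align}\label{key}
\int_\Sigma v^{2-s}\big(R\gamma-\Psi(\gamma)\big)\leq0.
\end{align}
If $u$ solves \eqref{equation} and $v=1+\varepsilon(u-1)$, then the integrand is a function of $u$ alone, and we want it to be nonnegative. We have $\Psi(\gamma)=\gamma^2-\delta\gamma^3+O(\gamma^4)$. For $\lambda=h$ the term of order $(v-1)^2$ in the integrand vanishes, so the term of order $(v-1)^3$ must vanish too. This happens exactly when $p/\varepsilon=s+2\delta$. Accordingly, for $0<p\leq s$ we define
\begin{align}\label{def g}
\varepsilon_p:=\frac ps\cdot\frac h{h+2}\in(0,1),\qquad g_p(v):=\varepsilon_p\,f_p\Big(1+\frac{v-1}{\varepsilon_p}\Big)\quad\text{for }v\geq1-\varepsilon_p.
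\end{align}
The next two lemmas show that this choice works for all values of $u$.

\subsection{Pointwise estimates}
\begin{lem}\label{barrier}
Let $0<p\leq s$, $v>1-\varepsilon_p$ and $v\neq1$. Then $z>-\frac12$ and
\begin{align}\label{barrier ineq}
0<\frac{g_p(v)}{vR}\leq\frac{1+2z}{1+z}.
\end{align}
\end{lem}

\begin{proof}
Both $g_p(v)$ and $R$ have the sign of $v-1$, which gives the first inequality.

We next reduce to the case $p=s$. Write $u_p=1+(v-1)/\varepsilon_p$. Then
\[
g_p(1)=0,\qquad g_p'(1)=1,\qquad g_p''=(s+2\delta)\,u_p^{p-2}.
\]
For $v>1$ we have $u_p\geq u_s>1$, so $u_p^{p-2}\leq u_s^{p-2}\leq u_s^{s-2}$. For $v<1$ we have $0<u_p\leq u_s<1$, and the last two inequalities are reversed. Integrating twice, we get $0<g_p/g_s\leq1$ in both cases.

From now on let $p=s$, and write $u=u_s$, $\gamma=g_s/v$ and $a=\frac s{h+2}$. Thus $v=\frac{hu+2}{h+2}$ and $\delta(v-1)=a(u-1)$. From $f_s'=1+sf_s/u$ we obtain
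\[
v\frac{d\gamma}{dv}=1+\Big(s-1+\frac{2\delta}u\Big)\gamma,\qquad v\frac{dR}{dv}=1+(s-1)R.
\]
Let $B:=R\,\frac{1+2z}{1+z}$. Then $\frac{dB}{dR}=\frac{1+4z+2z^2}{(1+z)^2}$, and a direct computation gives
\begin{align}\label{ODE}
v\frac d{dv}(B-\gamma)=\Big(s-1+\frac{2\delta}u\Big)(B-\gamma)+\frac{z^2}{(1+z)^2}\,N,
\end{align}
where
\[
N:=\frac{s-1}\delta-5-4z+2(1+z)(1+2z)\frac{u-1}{uz}.
\]
We claim that $z>-\frac12$ and $N\geq0$ for all $u>0$, $u\neq1$. Since $B=\gamma=0$ at $v=1$, it then follows from \eqref{ODE} that $(v-1)(B-\gamma)\geq0$, which is \eqref{barrier ineq}. In proving the claim we use
\begin{align}\label{A}
A:=(s+1)h+4-5s\geq6-3s\geq0.
\end{align}

\emph{The case $u>1$.} Since $s\leq2$, we have $0<R\leq v-1$, that is, $0<z\leq a(u-1)$. Hence $\frac{uz}{u-1}\leq z+a$, and
\begin{align}\label{N plus}
(z+a)N\geq2(1+z)(1+2z)+(z+a)\Big(\frac{s-1}\delta-5-4z\Big)=\frac A{h+2}+\Big(1-4a+\frac{s-1}\delta\Big)z.
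\end{align}
If $s\geq1$, the coefficient of $z$ is increasing in $h$, and at $h=2$ it equals $(s-1)(2-s)/s\geq0$. If $s<1$, then $h\geq m\geq10$, so $4a<1$. In this case also $\frac{s-1}\delta z=v^{s-1}-1>-1$, and the right-hand side of \eqref{N plus} exceeds
\[
\frac A{h+2}-1=\frac{(h-5)s+2}{h+2}>0.
\]

\emph{The case $u<1$.} Write $v=e^{-2t}$ with $t>0$. Since $|s-1|\leq1$,
\[
|R|=2e^{(1-s)t}\,\frac{\sinh((s-1)t)}{s-1}\leq2e^{(1-s)t}\sinh t=(1-v)v^{-\sigma}.
\]
So $|z|v^\sigma\leq a(1-u)$. The function $v^\sigma$ is concave in $u$, and $(\frac{h+2}2)^{s/2}\geq2^{s/2}\geq s$ because $s\leq2$. Therefore
\[
v^\sigma\geq u+(1-u)\Big(\frac2{h+2}\Big)^{1-s/2}\geq u+2a(1-u).
\]
As $z<0$, the last two estimates combine to
\[
0<|z|\,u\leq a(1-u)(1+2z).
\]
This shows that $z>-\frac12$ and that $(1+2z)\frac{u-1}{uz}\geq\frac1a$. It follows that
\[
sN\geq(s-1)h-5s-4sz+2(1+z)(h+2).
\]
The right-hand side is affine in $z$. It equals $A\geq0$ at $z=0$, and $sh-3s+2\geq2-s\geq0$ at $z=-\frac12$. The claim is proved.
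\end{proof}

\begin{lem}\label{Legendre}
Let $R\neq0$ with $z=\delta R>-\frac12$, and let $\gamma=\mu R$ with $0<\mu\leq\frac{1+2z}{1+z}$. Then $\Psi(\gamma)\leq R\gamma$. The inequality is strict unless $z=-\frac14$.
\end{lem}

\begin{proof}
For $x=tR$ we have
\[
R\gamma-2\gamma x+c(x)=R^2\Big(t^2\max\Big\{1+zt,\frac12\Big\}-\mu(2t-1)\Big).
\]
This is positive for $t\leq\frac12$. Since the maximum in \eqref{def Psi} is attained, it suffices to show that
\begin{align}\label{goal}
t^2\max\Big\{1+zt,\frac12\Big\}\geq\frac{1+2z}{1+z}(2t-1)\qquad\text{for }t>\frac12,
\end{align}
with equality only if $z=-\frac14$. Consider the polynomial
\[
P(t,z):=(1+z)t^2(1+zt)-(1+2z)(2t-1)=(t-1)^2+z(t-1)(t^2+2t-2)+z^2t^3.
\]
Wherever $P>0$, \eqref{goal} holds strictly.

For $\frac12<t\leq\frac7{10}$, both $t-1$ and $t^2+2t-2$ are negative. Since $z>-\frac12$,
\[
P\geq(1-t)\Big(1-t+\frac12(t^2+2t-2)\Big)=\frac12t^2(1-t)>0.
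\]

For $\frac7{10}\leq t\leq\frac74$, regard $P$ as a quadratic form in $(t-1,z)$. Its discriminant is
\[
(t^2+2t-2)^2-4t^3=t^4-8t+4,
\]
which is convex in $t$ and negative at both endpoints. As $z\neq0$, we get $P>0$.

Finally let $t>\frac74$. If $z>0$, then $P>0$ is clear. Put $z_0=-\frac1{2t}$, so that $1+z_0t=\frac12$. We compute
\[
P(t,z_0)=\frac{(2t-1)(t-2)^2}{4t}.
\]
So \eqref{goal} holds at $z=z_0$, with equality only for $t=2$ and $z_0=-\frac14$. For $z_0\leq z<0$,
\[
\partial_zP=(t-1)(t^2+2t-2)+2zt^3\geq t^3-4t+2>0,
\]
and hence $P>0$ for $z_0<z<0$. For $z<z_0$, the left-hand side of \eqref{goal} has the same value as at $z_0$, while the right-hand side is strictly smaller. This proves the lemma.
\end{proof}

\section{Proofs of Theorem \ref{main thm} and Corollary \ref{main cor}}\label{sec:5}
\begin{proof}[Proof of Theorem \ref{main thm}]
Let $v:=1+\varepsilon_p(u-1)$. Then $v\in C^2(\Sigma)$ and $v\geq1-\varepsilon_p>0$. By \eqref{equation} and \eqref{def g},
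\[
\gamma=-\frac{\Delta v}{hv}=\frac\lambda h\cdot\frac{g_p(v)}v.
\]
At points where $u=0$ or $u=1$ we have $\gamma=0$, so $R\gamma-\Psi(\gamma)=0$. At all other points, Lemma \ref{barrier} and $0<\lambda\leq h$ give $z>-\frac12$ and $0<\gamma/R\leq\frac{1+2z}{1+z}$. By Lemma \ref{Legendre}, we have $R\gamma-\Psi(\gamma)\geq0$ there, with strict inequality unless $z=-\frac14$.

The integrand in \eqref{key} is thus continuous and nonnegative, so it vanishes identically. Since $z$ is a strictly increasing function of $u$, the solution $u$ takes at most three values. As $\Sigma$ is connected, $u$ is constant. Then \eqref{equation} gives $f_p(u)=0$, that is, $u\equiv0$ or $u\equiv1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main cor}]
Put $p=q-1\in(0,s]$.

Suppose first that $q>2$, and let
\[
S:=\inf_{\varphi\in H^1(\Sigma)\setminus\{0\}}\frac{\|\nabla\varphi\|_2^2+\frac h{q-2}\|\varphi\|_2^2}{\|\varphi\|_q^2}.
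\]
For $m\geq3$ we have $\frac{4m}{5m-9}<\frac{m+2}{m-2}$. So the embedding $H^1(\Sigma)\subset L^q(\Sigma)$ is compact in every dimension, and $S$ is attained. If $\varphi$ is a minimizer, then so is $|\varphi|$, and a positive multiple $u$ of $|\varphi|$ is a weak solution of \eqref{equation} with $\lambda=h$. The exponent is subcritical, so $u\in C^2(\Sigma)$. By Theorem \ref{main thm}, $|\varphi|$ is constant, and hence so is $\varphi$. Therefore $S=\frac h{q-2}$, which is \eqref{Sobolev} together with its equality case.

Suppose next that $q<2$, and let
\[
S:=\inf_{\varphi\in H^1(\Sigma)\setminus\{0\}}\frac{\|\nabla\varphi\|_2^2+\frac h{2-q}\|\varphi\|_q^2}{\|\varphi\|_2^2}\leq\frac h{2-q}.
\]
This infimum is also attained, so $S>0$. If $\varphi$ is a minimizer, then a positive multiple $u$ of $|\varphi|$ is a weak solution of
\[
-\Delta u=S(u-u^p)=(2-q)S\,f_p(u).
\]
Since $-\Delta u\leq Su$, the function $u$ is bounded. Since $f_p$ is locally H\"older continuous on $[0,\infty)$, we get $u\in C^2(\Sigma)$. Theorem \ref{main thm} applies with $\lambda=(2-q)S\leq h$. Thus $\varphi$ is constant and $S=\frac h{2-q}$, which again gives \eqref{Sobolev} and its equality case.

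If $n\leq10$, then $s\geq1$, so \eqref{Sobolev} holds for all $1<q<2$. As $q\to2^-$, its left-hand side tends to
\[
\frac1{2|\Sigma|}\int_\Sigma\varphi^2\log\frac{\varphi^2}{\|\varphi\|_2^2},
\]
and \eqref{LSI} follows.
\end{proof}

\end{document}
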